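# A Dichotomy for Graph Optimization under Local Edge Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Interactive protocols with local edge differential privacy (LEDP) can compute a core decomposition as accurately as a trusted curator. We ask which optimization problems share this property, and answer the question for every graph labeling problem with a fixed symmetric edge cost. This class contains minimum $s$–$t$ cut, multiway cut, metric labeling and Max-Cut. For constant $\varepsilon$, a trusted curator solves each of them on $n$ vertices with additive error $O(n)$.

We prove that an LEDP protocol comes within a polylogarithmic factor of this error **if and only if** the edge cost is a Monge matrix under some order of the labels. For Monge costs we give a polynomial-time protocol with error $O(\varepsilon^{-1}n\sqrt{\log n})$. For every other cost, the optimal error is $\tilde\Theta(n^{3/2})$ on weighted graphs and at least $\tilde\Omega(n^{5/4})$ on simple graphs. For Max-Cut it is $\tilde\Theta(n^{3/2})$ already on simple graphs, so one round of noisy edge reports is nearly optimal. The lower bounds allow any number of rounds and unlimited computation. They come from a new method for handling the fact that every secret edge is seen by two parties.

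## 1 Introduction

In the local model of edge privacy [DLRSSY22], each vertex knows its own edges and talks to a curator whom nobody trusts. Interaction can make up for this lack of trust. Dhulipala, Henzinger, Li, Liu, Sricharan and Zhu [DHL+25] used their Multidimensional AboveThreshold mechanism to compute core numbers with error $O(\varepsilon^{-1}\log n)$, which is optimal even for a trusted curator. Dinitz, Kale, Lattanzi and Vassilvitskii [DKLV25] solved densest subgraph with polylogarithmic error and no multiplicative loss under $(\varepsilon,\delta)$-LEDP. Both protocols use polynomially many rounds.

These results suggest a general question: *if rounds are free, which graph optimization problems need a trusted curator?* We know of no earlier lower bound that separates fully interactive LEDP from the central model for finding a near-optimal cut or labeling. We answer the question for a standard class of problems.

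**Labeling Problems.** Fix a set $D$ of $k$ labels and a symmetric *edge cost* $\varphi:D\times D\to\mathbb R$. An instance has a private graph with edge weights $w(u,v)\in\{0,\dots,W\}$ and public vertex costs $c_v:D\to\mathbb R$. Simple graphs are the case $W=1$. The goal is to find $\ell:V\to D$ minimizing

$$\mathrm{cost}(\ell)=\sum_{\{u,v\}}w(u,v)\,\varphi(\ell_u,\ell_v)+\sum_v c_v(\ell_v).$$

The *error* of $\ell$ is $\mathrm{cost}(\ell)-\mathrm{OPT}$. Weights and vertex costs are bounded in absolute value by $n^{C}$ for a fixed $C\ge3$. Hidden constants may depend on $\varphi$ and, in lower bounds, on $\varepsilon$.

Two general algorithms apply to every $\varphi$ (Section 6.3). A trusted curator gets error $O(n/\varepsilon)$ from the exponential mechanism. A local protocol gets $O(n^{3/2}/\varepsilon)$ in one round by adding noise to every pair of vertices.

We call $\varphi$ **Monge** if $D$ can be ordered so that

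$$\varphi(a,a')+\varphi(b,b')\le\varphi(a,b')+\varphi(b,a')\qquad\text{for all }a<b,\ a'<b'.$$

Examples are minimum $s$–$t$ cut, the cost $|a-b|$ on a line, and the Lagrangian $\rho|S|-|E(S)|$ of densest subgraph.

*Our contributions.* The Monge costs are exactly those for which the local model keeps up with the central one.

**Theorem 1.1.** *If $\varphi$ is Monge, then for $0<\varepsilon\le1$ there is a polynomial-time $\varepsilon$-LEDP protocol with expected error $O(\varepsilon^{-1}n\sqrt{\log n})$.*

**Theorem 1.2.** *If $\varphi$ is not Monge, then for constant $\varepsilon>0$, every $\varepsilon$-LEDP protocol has error*

$$\Omega\Big(\min\Big\{\frac{n^{5/4}W^{1/4}}{\log n},\ \frac{n^{3/2}}{\log^2n}\Big\}\Big)$$

*with probability at least $1/3$ on some instance, whatever its number of rounds.*

The same condition separates the polynomial-time labeling problems from the NP-hard ones [CCJ08, KZ13]. Theorem 1.2 makes no complexity assumption, and the parties may compute without limit.

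**Max-Cut.** Call two labels $a,b$ **repulsive** if $\varphi(a,a)+\varphi(b,b)>2\varphi(a,b)$. Max-Cut is the basic example: two labels, $\varphi(a,b)=\mathbf 1[a=b]$, and no vertex costs.

*Our contributions.* For such costs we get the tight exponent without weights.

**Theorem 1.3.** *If $\varphi$ has a repulsive pair, then for constant $\varepsilon>0$, every $\varepsilon$-LEDP protocol has error $\Omega(n^{3/2}/\log^2n)$ with probability at least $1/3$ on some instance with $W=1$. For Max-Cut, no vertex costs are needed.*

Both lower bounds also apply to estimating the number $\mathrm{OPT}$, which a trusted curator can release with error $O(1/\varepsilon)$.

**Multiway Cut.** In the central model, the exponential mechanism has error $O(n/\varepsilon)$ for any constant number of terminals.

*Our contributions.* In the local model, the third terminal costs a factor of about $\sqrt n$.

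**Corollary 1.4.** *For constant $\varepsilon$ and polynomially bounded weights, minimum $s$–$t$ cut has an $\varepsilon$-LEDP protocol with error $\tilde O(n)$. The optimal $\varepsilon$-LEDP error for three-terminal multiway cut is $\tilde\Theta(n^{3/2})$.*

| Edge cost | Trusted curator | LEDP, $W=1$ | LEDP, $W=n$ |
|---|---|---|---|
| Monge | $\Theta(n)$ | $\tilde\Theta(n)$ | $\tilde\Theta(n)$ |
| Not Monge, no repulsive pair | $\Theta(n)$ | $\tilde\Omega(n^{5/4})$, $O(n^{3/2})$ | $\tilde\Theta(n^{3/2})$ |
| Repulsive pair | $\Theta(n)$ | $\tilde\Theta(n^{3/2})$ | $\tilde\Theta(n^{3/2})$ |

*Table 1: Optimal additive error for non-constant $\varphi$ and constant $\varepsilon$, with vertex costs allowed.*

We leave open the exact exponent in the middle cell of the table. Our lower bounds are for pure privacy, and we do not prove them for $\delta>0$.

## 2 Technical Overview

**The hard distribution.** Each of $N$ *row* vertices has $d$ random private edges. A *key* $x$ assigns signs to the possible endpoints, which gives each row a signed sum $\langle y,x\rangle$ of order $\sqrt d$. We plant a key by reweighting each row by $1-\cos(\tau\langle y,x\rangle)$, where $\tau\approx\sqrt{(\log d)/d}$. This is a discrete form of the "parallel pancakes" distribution [DKS17, BRST21]. It pushes each sum away from zero and raises $\sum_i|\langle y_i,x\rangle|$ by about $N\sqrt d/\log d$. When $N\gg d\log^2d$, no key does as well on unplanted rows.

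**Shared edges.** Suppose that only the rows spoke. Privacy keeps the posterior of each row spread out, so its Fourier coefficient at $\tau x$ is tiny for most keys. Planting would then go unnoticed. This is the idea behind the two-party lower bound of McGregor et al. [MMP+10].

In LEDP the other endpoints also speak. They see parts of all rows, so they correlate the rows with each other. The posterior of one row, given the rest, can then depend on the key, and "most keys" is no longer enough.

**Safe keys.** Each other vertex sees only one coordinate of a given row. Together, these vertices can therefore only multiply the row's posterior by a bounded product function. We show that this has the same effect as revealing a random subset of the row's coordinates. There are only $(2B+1)^d$ possible revelations, where $B$ is a constant. A high-moment calculation shows that each one exposes a $2^{-\Omega(Bd)}$ fraction of the keys. For large $B$, almost every key is safe against *all* revelations, and the rows can then be planted one at a time.

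**From keys to graphs.** With a repulsive pair, two public cliques make the optimum track $\max_x\sum_i|\langle y_i,x\rangle|$. Any other non-Monge cost yields a chain of attractive interactions that ends by negating its input. We make such chains rigid by replacing their vertices with clusters. The cluster size accounts for the dependence on $W$.

**The algorithm.** Monge costs have an exact convex relaxation, and each vertex can compute its own part of a subgradient. We run noisy subgradient descent, as [DKLV25] run noisy multiplicative weights. A rare perturbation of each vertex's input makes the privacy guarantee pure.

## 3 Differential Privacy Background

Two graphs are *neighboring* if one weight differs by one and all others agree. An algorithm is $\varepsilon$-edge private if the probability of any event changes by a factor of at most $e^\varepsilon$ between neighbors.

**Definition 3.1.** In a *local protocol*, vertex $v$ holds $w_v=(w(v,u))_u$, private memory and independent private coins. In each round it publishes a message computed from these and from the transcript so far. The transcript also contains the curator's coins and output. The protocol is $\varepsilon$-LEDP if its transcript is $\varepsilon$-edge private.

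Private memory is allowed, as in [DHL+25]. Writing a transcript's probability as a product of conditional probabilities, and grouping them by sender, gives the following standard fact.

**Fact 3.2.** *For each transcript $\pi$ there are nonnegative functions $f_v$ such that $\Pr[\pi\mid w]=\prod_vf_v(w_v)$.*

We write as though transcripts were discrete. For continuous messages, read densities for probabilities. Pure privacy implies that a transcript possible on one graph is possible on all graphs.

We also use the Wasserstein form of the central limit theorem [CGS11].

**Fact 3.3.** *Let $X_1,\dots,X_d$ be independent and centered, with total variance $v>0$. For 1-Lipschitz $\psi$, the expectations of $\psi(\sum X_i)$ and $\psi(\mathcal N(0,v))$ differ by $O(\sum\mathbb E|X_i|^3/v)$.*

## 4 Hiding a Key from an Interactive Protocol

Fix a constant $\varepsilon>0$ and let $\lambda=e^{4\varepsilon}$. Choose an integer constant $B$ with

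$$\frac{B-1}{4\lambda}\ge\log_2(2B+1)+2.\tag{1}$$

Throughout, $d$ is sufficiently large, and

$$\omega^2=16\lambda B^2\log_2d,\qquad\tau=\omega/\sqrt d,\qquad\zeta=d^{-4}.$$

Let $\Sigma=[B]\times\{\pm1\}$. A *row* is a vector $y\in\Sigma^d$, with coordinates $y_u=(j_u,e_u)$. A *key* is an array $x\in\{\pm1\}^{[d]\times[B]}$. Put

$$\langle y,x\rangle=\sum_{u=1}^de_u\,x_{u,j_u}.$$

For uniform $y$ and any $x$, this is a sum of $d$ independent uniform signs. Hence

$$L_x(y)=\frac{1-\cos(\tau\langle y,x\rangle)}{1-\cos^d\tau}$$

is a probability density with respect to the uniform distribution. Since $0\le\cos^d\tau\le e^{-\omega^2/2}$,

$$1-\cos(\tau\langle y,x\rangle)\le L_x(y)\le3.\tag{2}$$

We compare two distributions on matrices $Y\in\Sigma^{N\times d}$ with rows $y_1,\dots,y_N$.

- **Null:** $Y$ is uniform.
- **Planted:** a key $x$ is drawn uniformly, and the rows are then drawn independently with density $L_x$.

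**Definition 4.1.** An *embedding* consists of a fixed graph, distinct row vertices $r_1,\dots,r_N$, disjoint sets $V_1,\dots,V_d$ of other vertices, and injections $v_{i,u}:\Sigma\to V_u$. The fixed graph has no edge from a row vertex to any $V_u$. The graph $G_Y$ is the fixed graph plus the unit edges $\{r_i,v_{i,u}(Y_{iu})\}$, which we call *private edges*.

Thus $r_i$ sees only row $i$ of $Y$, and every non-row vertex sees at most one column. Changing one entry of $Y$ changes two edges.

**Theorem 4.2.** *Let $N\le d^3$. For every embedding and every $\varepsilon$-LEDP protocol, the transcripts on $G_Y$ under the null and planted distributions are within total variation distance $3/d$.*

### 4.1 Few Keys Resonate

A *subcube* of $\Sigma^d$ fixes some coordinates and leaves the others free. A positive function on a subcube is *$\lambda$-smooth* if changing one free coordinate changes its value by a factor of at most $\lambda$. For a distribution $\nu$ on rows, let

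$$\hat\nu(x)=\mathbb E_{y\sim\nu}\,e^{\mathrm i\tau\langle y,x\rangle}.$$

We say that $x$ *resonates* with $\nu$ if $|\hat\nu(x)|>\zeta$.

**Lemma 4.3.** *Let $\nu$ be a $\lambda$-smooth distribution on a subcube with $h$ free coordinates. A uniform key resonates with $\nu$ with probability at most $2^{d-(B-1)h/2}$.*

*Proof.* Fixed coordinates only rotate $\hat\nu(x)$, so we ignore them. Let $q=\lceil\lambda B^2/\tau^2\rceil\le d/(8\log_2d)$. Draw $y^1,\dots,y^{2q}$ independently from $\nu$. Set $\eta_l=1$ for $l\le q$ and $\eta_l=-1$ otherwise, and define

$$S_{u,j}=\sum_{l:\ j^l_u=j}\eta_l\,e^l_u,\qquad X_u=\prod_{j=1}^B|\cos(\tau S_{u,j})|.$$

Expanding the power and averaging over $x$ gives

$$\mathbb E_x|\hat\nu(x)|^{2q}=\mathbb E\,\mathbb E_x\,e^{\mathrm i\tau\sum_{u,j}S_{u,j}x_{u,j}}\le\mathbb E\prod_{u\text{ free}}X_u.\tag{3}$$

Fix a free $u$ and condition on all earlier coordinates of all samples. The symbols $y_u^l$ remain independent across $l$. By smoothness, the conditional probabilities of any two symbols differ by a factor of at most $\lambda$. So the law of each $y^l_u$ is a mixture that gives weight $1/\lambda$ to the uniform distribution on $\Sigma$.

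Let $\xi_1,\dots,\xi_B$ be independent, taking the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. The identity $\cos^2\theta=\frac12+\frac14e^{2\mathrm i\theta}+\frac14e^{-2\mathrm i\theta}$ gives

$$X_u^2=\mathbb E_\xi\prod_{l=1}^{2q}\exp\big(2\mathrm i\tau\,\eta_l\,e_u^l\,\xi_{j_u^l}\big).$$

Fix $\xi\ne0$. If $y_u^l$ were uniform, the $l$th factor would have mean $\frac1B\sum_j\cos(2\tau\xi_j)$. This lies in $[0,1-\tau^2/B]$, because $\tau\le\frac12$. Its true conditional mean therefore has modulus at most $1-\tau^2/(\lambda B)$. Since $\Pr[\xi=0]=2^{-B}$,

$$\mathbb E[X_u^2\mid\text{earlier coordinates}]\le2^{-B}+e^{-2q\tau^2/(\lambda B)}\le2^{1-B}.$$

By Cauchy–Schwarz, the conditional mean of $X_u$ is at most $2^{-(B-1)/2}$. So (3) is at most $2^{-(B-1)h/2}$. Markov's inequality and $\zeta^{-2q}=d^{8q}\le2^d$ finish the proof. ∎

### 4.2 Product Reweightings

The next lemma is a form of the "blanket" decomposition [BBGN19], applied here to the other endpoints of a row's edges.

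**Lemma 4.4.** *Let $f$ be a positive function on $\Sigma^d$, and let $\nu_\rho\propto f$ be its normalized restriction to the subcube $\rho$. Suppose that $x$ resonates with no $\nu_\rho$ having at least $d/(2\lambda)$ free coordinates. Then for all functions $\gamma_u:\Sigma\to[1,\lambda]$, the distribution $\mu(y)\propto f(y)\prod_u\gamma_u(y_u)$ satisfies*

$$\mathbb E_\mu L_x\ge1-2\zeta.$$

*Proof.* Draw $y\sim\mu$. Put each coordinate $u$ into a set $U$ independently with probability $1-1/\gamma_u(y_u)$. Let $\rho$ be the subcube that agrees with $y$ on $U$. The probability of the pair $(y,U)$ is proportional to

$$f(y)\prod_{u\in U}(\gamma_u(y_u)-1).$$

The product depends only on $\rho$. So, conditioned on $\rho$, the row $y$ has law $\nu_\rho$.

Given $y$, each coordinate is free independently with probability at least $1/\lambda$. By a Chernoff bound, fewer than $d/(2\lambda)$ are free with probability at most $e^{-d/(8\lambda)}\le\zeta$. Hence $|\hat\mu(x)|\le2\zeta$, and (2) gives the claim. ∎

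### 4.3 Proof of Theorem 4.2

Fix a possible transcript $\pi$ and write $P(Y)=\Pr[\pi\mid G_Y]$. Changing one entry of $Y$ changes $P$ by a factor of at most $e^{2\varepsilon}$. Fix any reference matrix $Y^0$. Let $f_i(y)=P(y,Y^0_{-i})$ be the value of $P$ when row $i$ of $Y^0$ is replaced by $y$. Each $f_i$ is $\lambda$-smooth.

**Almost all keys are safe.** Call $x$ *safe* for $\pi$ if it satisfies the hypothesis of Lemma 4.4 for every $f_i$. There are $(2B+1)^d$ subcubes. By Lemma 4.3 and (1), the fraction of unsafe keys is at most

$$N\,(2B+1)^d\,2^{\,d-(B-1)d/(4\lambda)}\le N2^{-d}.$$

**Planting one row.** Fix $i$ and an *arbitrary* value $Y_{-i}$ of the other rows. Apply Fact 3.2 to the quotient $P(y,Y_{-i})/f_i(y)$. The factor of $r_i$ cancels. The factors of the other row vertices do not depend on $y$. Every remaining factor depends on at most one coordinate of $y$. Therefore

$$P(y,Y_{-i})=c\,f_i(y)\prod_u\gamma_u(y_u)$$

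for a constant $c>0$ and functions $\gamma_u$ with minimum 1, all depending on $Y_{-i}$. Changing $y_u$ changes each of $P$ and $f_i$ by a factor of at most $e^{2\varepsilon}$, so $\gamma_u\le\lambda$. For a safe key and uniform $y$, Lemma 4.4 now gives

$$\mathbb E_y\big[P(y,Y_{-i})L_x(y)\big]\ge(1-2\zeta)\,\mathbb E_y\,P(y,Y_{-i}).\tag{4}$$

**Planting all rows.** Inequality (4) holds for every $Y_{-i}$. We may therefore multiply it by $\prod_{i'<i}L_x(y_{i'})\ge0$ and average over uniform $Y_{-i}$. Doing this for $i=N,\dots,1$ shows that every safe key satisfies

$$\mathbb E_Y\Big[P(Y)\prod_iL_x(y_i)\Big]\ge(1-2\zeta)^N\,\mathbb E_YP(Y).$$

Average over $x$, discarding the nonnegative contribution of unsafe keys:

$$\Pr_{\rm planted}[\pi]\ge(1-N2^{-d})(1-2\zeta)^N\Pr_{\rm null}[\pi]\ge(1-3/d)\Pr_{\rm null}[\pi].$$

This holds for every $\pi$, so the total variation distance is at most $3/d$. ∎

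## 5 Lower Bounds for LEDP Labeling

To prove a lower bound for privacy parameter $\varepsilon$, we use the constants of Section 4 for $2\varepsilon$.

### 5.1 The Planted Key Is Better Than Any Null Key

Let $M=N\sqrt{2d/\pi}$ and $\Delta=N\sqrt d/\omega^2$. For $z\in\{\pm1\}^{[d]\times\Sigma}$, define

$$Z_i(z)=\sum_uz_{u,Y_{iu}}-\frac1{2B}\sum_{u,a}z_{u,a}.$$

A key $x$ gives a vector $z^x$ by $z^x_{u,(j,e)}=e\,x_{u,j}$. Its entries sum to zero, and $Z_i(z^x)=\langle y_i,x\rangle$. Let $n_{u,a}$ count the rows with $Y_{iu}=a$, and put $R=\sum_{u,a}|n_{u,a}-N/(2B)|$.

**Lemma 5.1.** *For each constant $\eta>0$ there is a constant $C_0$ such that the following hold when $N\ge C_0\,d\,\omega^4$.*

1. *Under the null distribution, $\max_z\sum_i|Z_i(z)|\le M+0.1\Delta$ with probability $1-o(1)$.*
2. *Under the planted distribution, $\sum_i|\langle y_i,x\rangle|\ge M+0.7\Delta$ with probability $1-o(1)$.*
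3. *Under either distribution, $R\le\eta\Delta$ with probability at least $0.99$.*

*Proof.* We use $d\sqrt N\le\Delta/\sqrt{C_0}$ and $N=o(\Delta)$.

*Part 1.* For fixed $z$, the variable $Z_i(z)$ is a sum of independent centered terms in $[-2,2]$, with total variance at most $d$. Fact 3.3 gives $\mathbb E|Z_i(z)|\le\sqrt{2d/\pi}+O(1)$. Each of the $Nd$ entries of $Y$ changes $\sum_i|Z_i(z)|$ by at most 2. By McDiarmid's inequality, this sum exceeds its mean by $2d\sqrt{BN}$ with probability at most $e^{-2Bd}$. Take a union bound over the $2^{2Bd}$ vectors $z$.

*Part 2.* Let $S$ be a sum of $d$ uniform signs. By (2),

$$\mathbb E_{\rm planted}|\langle y_i,x\rangle|\ge\mathbb E|S|-\mathbb E\big[|S|\cos(\tau S)\big].$$

Fact 3.3 gives $\mathbb E|S|=\sqrt{2d/\pi}+O(1)$. For the second term, apply it to $S/\sqrt d$ and the function $\min(|t|,\ln d)\cos(\omega t)$, which is $O(\omega\log d)$-Lipschitz. The truncation changes expectations by $o(1/d)$. So, for a standard Gaussian $g$,

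$$\mathbb E\big[|S|\cos(\tau S)\big]=\sqrt d\;\mathbb E\big[|g|\cos(\omega g)\big]+O(\omega\log d).$$

Let $h(t)=te^{-t^2/2}/\sqrt{2\pi}$. Two integrations by parts and the Riemann–Lebesgue lemma give

$$\mathbb E\big[|g|\cos(\omega g)\big]=-\frac2{\omega^2}\Big(h'(0)+\int_0^\infty h''(t)\cos(\omega t)\,dt\Big)=-\frac{\sqrt{2/\pi}+o(1)}{\omega^2}.$$

Thus $\sum_i|\langle y_i,x\rangle|$ has mean at least $M+0.75\Delta$. Given $x$, the rows are independent, so by (2) its variance is at most $3dN=o(\Delta^2)$. Apply Chebyshev's inequality.

*Part 3.* Given $x$, the density $L_x$ is an even function of the signs $e_ux_{u,j_u}$ and does not otherwise depend on the indices $j_u$. So each entry $Y_{iu}$ is uniform under both distributions. Independence of the rows gives $\mathbb ER\le d\sqrt{2BN}$. Apply Markov's inequality. ∎

**Lemma 5.2.** *Consider an embedding on $n$ vertices with $N\le d^3$ and fixed vertex costs. Let $A$ and $\Gamma\ge n$ be numbers such that $\mathrm{OPT}\ge A+\Gamma$ under the null distribution and $\mathrm{OPT}\le A$ under the planted one, each with probability at least $0.97$. Then every $\varepsilon$-LEDP protocol has error at least $\Gamma/4$ with probability at least $1/3$ on some $G_Y$. The same holds for estimating $\mathrm{OPT}$.*

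*Proof.* Suppose not. After the protocol outputs $\ell$, add one round. Each vertex reports the cost under $\ell$ of its edges to later vertices, with Laplace noise of scale $\max|\varphi|/\varepsilon$. The extended protocol is $2\varepsilon$-LEDP. It estimates $\mathrm{cost}(\ell)$ with standard deviation $O(\sqrt n)=o(\Gamma)$.

Comparing the estimate with $A+\Gamma/2$ identifies the distribution with probability at least $0.6$ in both cases. This contradicts Theorem 4.2. A protocol that estimates $\mathrm{OPT}$ needs no extra round. ∎

### 5.2 Types and Spins

For an ordered pair $t=(a,b)$ of distinct labels, write $\bar t=(b,a)$. We give a vertex *type* $t$ by putting a large vertex cost on all other labels. In our instances a cost of $O(nW)$ forces every optimal labeling to use $a$ or $b$. We call these *spin* $+1$ and *spin* $-1$.

A unit edge between vertices of types $t=(a,b)$ and $t'=(a',b')$, with spins $s$ and $s'$, costs

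$$A(t,t')+\alpha(t,t')\,s+\alpha(t',t)\,s'+J(t,t')\,ss'\tag{5}$$

for suitable coefficients, where

$$J(t,t')=\tfrac14\big(\varphi(a,a')+\varphi(b,b')-\varphi(a,b')-\varphi(b,a')\big).$$

Reversing $t'$ only renames the spin $s'$. It fixes $A(t,t')$ and $\alpha(t,t')$, and it negates $\alpha(t',t)$ and $J(t,t')$. The pair $t$ is repulsive exactly when $J(t,t)>0$.

The next lemma is the binary case of arguments in [CCJ08, KZ13].

**Lemma 5.3.** *If $\varphi$ is not Monge, there are pairs $t_0,\dots,t_m$ with $t_m=\bar t_0$ and $J(t_{p-1},t_p)<0$ for $1\le p\le m$.*

*Proof.* Form a graph on ordered pairs, joining $t$ and $t'$ when $J(t,t')<0$. Reversal is an automorphism of this graph. Suppose that no $t$ is connected to $\bar t$. Then the components come in mirror pairs, and we choose one from each. Their union $T$ is a tournament on $D$. For $t,t'\in T$ we have $J(t,t')\le0$, since otherwise $\bar t'$ would be adjacent to $t$ and would lie in $T$.

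Around any directed cycle of $T$, the values $J(\cdot,t')$ telescope to zero. For $t'\in T$ they are all nonpositive, so they all vanish. Hence every arc inside a strong component of $T$ has $J=0$ against every pair.

Order the strong components topologically, and order the labels within each arbitrarily. Every increasing pair either lies in $T$ or has $J\equiv0$. So $\varphi$ is Monge. ∎

### 5.3 Repulsive Costs

*Proof of Theorem 1.3.* Let $t$ be repulsive, and write $J=J(t,t)>0$ and $\alpha=\alpha(t,t)$. Take $N=\lfloor n/2\rfloor$ and $d=\lfloor cn/\log^2n\rfloor$. The constant $c$ is small enough that Lemma 5.1 applies with $\eta=J/(10(1+|\alpha|))$. Then $\Delta=\Theta(n^{3/2}/\log^2n)$.

**Construction.** Create $N$ row vertices and $2Bd$ *ports*, indexed by $(u,a)\in[d]\times\Sigma$, all of type $t$. The fixed graph is a clique on the rows together with a clique on the ports. Row $i$ is joined to port $(u,Y_{iu})$ for each $u$. Pad with isolated vertices to reach $n$. This is an embedding, and $G_Y$ is simple.

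Give each vertex $v$ the additional cost $-\alpha\,\bar d_v\,s_v$, where $s_v$ is its spin and $\bar d_v$ is its expected degree. For Max-Cut there are only two labels and $\alpha=0$, so no vertex costs are used.

Write $s_i$ for the row spins and $z$ for the port spins. Let $X=\sum_is_i$ and $X'=\sum_{u,a}z_{u,a}$. Summing (5) over all edges gives

$$\mathrm{cost}=A_0+J\Big(\frac{X^2}2+\frac{X'^2}2+\frac{XX'}{2B}+\sum_is_iZ_i(z)\Big)+E,\qquad|E|\le|\alpha|R,$$

where $A_0$ does not depend on $Y$ or on the spins.

**Null case.** The quadratic form in $(X,X')$ is nonnegative. By Lemma 5.1, with probability at least $0.97$,

$$\mathrm{OPT}\ge A_0-J(M+0.2\Delta).$$

**Planted case.** Take $z=z^x$, so that $X'=0$. Take $s_i=-\operatorname{sign}\langle y_i,x\rangle$, breaking ties by fair coins. Given $x$, these are independent uniform signs, so $\mathbb EX^2=N=o(\Delta)$. With probability at least $0.97$,

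$$\mathrm{OPT}\le A_0-J(M+0.5\Delta).$$

Apply Lemma 5.2 with $\Gamma=0.3J\Delta$. ∎

### 5.4 All Non-Monge Costs

*Proof of Theorem 1.2.* We may assume $W\le n$, since we need not use larger weights. Take $t_0,\dots,t_m$ from Lemma 5.3. Let

$$J=J(t_0,t_1),\quad\alpha=\alpha(t_0,t_1),\quad J_0=\min_p|J(t_{p-1},t_p)|,\quad\Phi=\max|\varphi|.$$

Set

$$N=\lfloor n/2\rfloor,\qquad K=\Big\lceil\sqrt{6\Phi N/(J_0W)}\Big\rceil,\qquad d=\Big\lfloor c\min\big\{\sqrt{nW},\ n/\log^2n\big\}\Big\rfloor.$$

For a small enough constant $c$, we have $N+(m+1)KBd\le n$, and Lemma 5.1 applies with $\eta=|J|/(10(1+|\alpha|))$. Also $N\le d^3$ for large $n$. The quantity $\Delta=\Theta(n\sqrt d/\log n)$ has the order claimed in the theorem.

**Construction.** For each $(u,j)\in[d]\times[B]$, create a *chain* of clusters $C_0,\dots,C_m$. Cluster $C_p$ has $K$ vertices of type $t_p$. Join consecutive clusters by a complete bipartite graph of weight $W$. Create $N$ row vertices of type $t_1$, and pad with isolated vertices.

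If $Y_{iu}=(j,+1)$, join row $i$ to vertex number $i\bmod K$ of $C_0$ in chain $(u,j)$. If $Y_{iu}=(j,-1)$, use the same position in $C_m$. This is an embedding, with $V_u$ the union of the chains $(u,\cdot)$.

Use vertex costs to cancel the linear terms in (5) of all fixed edges. Also cancel each row's linear term from its private edges. That term is $d\,\alpha(t_1,t_0)s_i$ for every $Y$, because $t_m=\bar t_0$.

**Some optimal labeling is constant on every chain.** Take an optimal labeling and one chain. Let $a_p$ be the fraction of $C_p$ whose spin differs from the majority spin of $C_0$. The fraction of edges between $C_{p-1}$ and $C_p$ that join opposite spins is

$$g_p=a_{p-1}(1-a_p)+a_p(1-a_{p-1}).$$

We have $g_1\ge a_0$ and $g_p\ge|a_p-a_{p-1}|$. Hence $\sum_pg_p\ge(a_0+a_m)/3$.

Now set the whole chain to that majority spin. The fixed edges and vertex costs together save at least $2J_0WK^2(a_0+a_m)/3$. Only $C_0$ and $C_m$ have private edges, and each of their vertices has at most $\lceil N/K\rceil\le2N/K$ of them. So the private edges lose at most $4\Phi N(a_0+a_m)$. By the choice of $K$, the cost does not increase. Repeat for every chain.

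**The optimum.** The spins of constant chains form a key $x'$. An edge from a row to $C_0$ has coupling $J$, and an edge to $C_m$ has coupling $-J$. For such labelings, (5) gives

$$\mathrm{cost}=A_0+J\sum_is_i\langle y_i,x'\rangle+\alpha\sum_{u,j}x'_{u,j}\big(n_{u,(j,+1)}-n_{u,(j,-1)}\big),$$

with $A_0$ independent of $Y$. Minimizing over the row spins and over $x'$,

$$\Big|\,\mathrm{OPT}-A_0+|J|\max_{x'}\sum_i|\langle y_i,x'\rangle|\,\Big|\le|\alpha|R.$$

By Lemma 5.1, the two distributions are separated by $\Gamma=0.4|J|\Delta$. Apply Lemma 5.2. ∎

*Proof of Corollary 1.4.* The upper bounds follow from Theorem 1.1 and Section 6.3, using vertex costs to pin the terminals.

For the lower bound, let $\varphi(a,b)=\mathbf 1[a\ne b]$ on three labels. The sequence $(1,2),(1,3),(2,3),(2,1)$ has $J=-1/4$ at each step, so the preceding construction applies with $W=n$. Add one terminal for each label. Replace the vertex costs of $v$ by edges of weight $\lfloor\max_bc_v(b)-c_v(a)\rfloor$ from $v$ to terminal $a$. This shifts the cost of every labeling by a common amount, up to $O(n)$. ∎

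## 6 LEDP Algorithms

### 6.1 Gaussian Answers with Pure Privacy

We need to answer many adaptive linear queries with Gaussian noise while keeping $\delta=0$. Fitzsimons [Fit26] obtained pure privacy for query release from a convexity property of likelihoods, and Zou [Zou26] obtained it by smoothing the input. The next lemma is in the same vein, and we claim no novelty for it.

**Lemma 6.1.** *Let $\Lambda,\kappa>0$ and $H=\sqrt{2\Lambda/\kappa}$. A vertex holding $w\in\mathbb R^n$ samples $\xi\in\mathbb Z^n$ once, with independent coordinates and $\Pr[\xi_u=r]\propto e^{-\Lambda|r|}$. It answers each query $a_t$ with $\langle a_t,w+H\xi\rangle+\mathcal N(0,\sigma^2)$. Suppose that $\sum_ta_t(u)^2\le\kappa\sigma^2$ for every $u$.*

*Then changing one coordinate of $w$ by one changes the likelihood of any sequence of answers by a factor of at most $e^{\sqrt{2\kappa\Lambda}}$. Moreover, $\Pr[\xi\ne0]\le2ne^{-\Lambda}$.*

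*Proof.* Fix the queries and answers. Let $p(w)$ be their likelihood when $\xi=0$, and let $\tilde p(w)=\mathbb E\,p(w+H\xi)$. Let $b$ be a signed coordinate vector of length $H$. The function $\theta\mapsto\ln p(w+\theta b)$ is quadratic, with second derivative at least $-\kappa H^2=-2\Lambda$. So for $0\le\theta\le1$,

$$p(w+\theta b)\le e^{\theta\Lambda}\,p(w)^{1-\theta}\,p(w+b)^\theta.$$

By Hölder's inequality, the same holds for $\tilde p$. Shifting one coordinate of $\xi$ shows that $\tilde p(w+b)\le e^\Lambda\tilde p(w)$. Hence $\tilde p(w+\theta b)\le e^{2\theta\Lambda}\tilde p(w)$.

Thus $\ln\tilde p$ is Lipschitz in each coordinate, with constant $2\Lambda/H=\sqrt{2\kappa\Lambda}$. The last claim is a union bound. ∎

### 6.2 Monge Costs

We use the standard threshold relaxation (see, e.g., [Ish03]). Write $D=\{0,\dots,k-1\}$ in a Monge order. For $1\le j,l\le k-1$, put $\beta_j=\varphi(j,0)-\varphi(j-1,0)$ and

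$$Q_{jl}=\varphi(j-1,l)+\varphi(j,l-1)-\varphi(j,l)-\varphi(j-1,l-1)\ge0.$$

Telescoping gives

$$\varphi(a,b)=\varphi(0,0)+\sum_{j\le a}\beta_j+\sum_{l\le b}\beta_l-\sum_{j\le a,\,l\le b}Q_{jl}.$$

Let $\mathcal K=\{z:1\ge z_{v,1}\ge\dots\ge z_{v,k-1}\ge0\text{ for all }v\}$. *Round* $z\in\mathcal K$ by drawing a single uniform $\theta\in(0,1)$ and setting $\ell_v=|\{j:z_{v,j}\ge\theta\}|$. Let $F(z)$ be the expected cost of the result. Then $\min_{\mathcal K}F=\mathrm{OPT}$.

The vertex costs contribute a public affine function to $F$. Each unit edge $\{u,v\}$ contributes

$$\varphi(0,0)+\sum_j\beta_j(z_{u,j}+z_{v,j})-\sum_{j,l}Q_{jl}\min(z_{v,j},z_{u,l}),$$

so $F$ is convex. Sort the coordinates of $z$ in increasing order, breaking ties by a fixed rule. Then $F$ has a subgradient whose $(v,j)$ coordinate is a public number plus $\langle a^z_{v,j},w_v\rangle$, where

$$a^z_{v,j}(u)=\beta_j-\sum_lQ_{jl}\,\mathbf 1[(v,j)\text{ precedes }(u,l)].$$

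Let the constant $A_1\ge1$ bound these coefficients in absolute value. Let $G=\mathrm{poly}(n)$ be a public bound on the Euclidean norm of these subgradients.

> **Algorithm 1: $\varepsilon$-LEDP labeling for a Monge cost**
>
> 1. Set $\Lambda=C_1\ln n$ for a large constant $C_1$. Set $\kappa=\varepsilon^2/(8\Lambda)$, $T=\lceil\kappa G^2\rceil$ and $\sigma^2=kTA_1^2/\kappa$.
> 2. Each vertex samples and stores its vector $\xi$ from Lemma 6.1. The curator sets $z^1=0$.
> 3. In round $t=1,\dots,T$, each vertex $v$ answers the queries $a^{z^t}_{v,j}$ as in Lemma 6.1. The curator assembles the noisy subgradient $\tilde g^t$. It lets $z^{t+1}$ be the Euclidean projection of $z^t-\tilde g^t/(\sigma\sqrt{2T})$ onto $\mathcal K$.
> 4. The curator rounds $\bar z=\frac1T\sum_{t=1}^Tz^t$.

*Proof of Theorem 1.1.* For each vertex and coordinate, the squared query coefficients sum to at most $kTA_1^2=\kappa\sigma^2$. Changing an edge affects two factors in Fact 3.2. By Lemma 6.1, each changes by at most $e^{\sqrt{2\kappa\Lambda}}=e^{\varepsilon/2}$. So the protocol is $\varepsilon$-LEDP.

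Condition on every vertex having $\xi=0$. Then $\tilde g^t$ is an unbiased subgradient, with

$$\mathbb E\|\tilde g^t\|^2\le G^2+kn\sigma^2\le2kn\sigma^2.$$

The set $\mathcal K$ has squared diameter at most $kn$. For step size $\eta=1/(\sigma\sqrt{2T})$, the usual bound for projected stochastic subgradient descent [NJLS09] gives

$$\mathbb EF(\bar z)-\mathrm{OPT}\le\frac{kn}{2\eta T}+\frac\eta2\cdot2kn\sigma^2=\frac{\sqrt2\,kn\sigma}{\sqrt T}=O\big(\varepsilon^{-1}n\sqrt{\log n}\big).$$

The conditioning fails with probability at most $2n^2e^{-\Lambda}$, and the error is always at most $\mathrm{poly}(n)$. For large $C_1$, this adds $O(1)$ to the expected error. The number of rounds and the work per round are polynomial. ∎

### 6.3 Baselines

The remaining entries of Table 1 are standard.

**Central upper bound.** The cost has sensitivity $\Phi=\max|\varphi|$, and there are $k^n$ labelings. The exponential mechanism [MT07] therefore has expected error $O(n/\varepsilon)$.

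**Central lower bound.** If $\varphi$ is not constant, choose labels with $g=\varphi(a,b')-\varphi(b,b')>0$. Pin two vertices to $b'$. Restrict every other vertex to $\{a,b\}$, with an extra cost $g$ for $b$. Join each of them independently to both pinned vertices or to neither, with equal probability. Its best label reveals this choice, and a wrong label loses at least $g$. By group privacy, each vertex is wrong with probability at least $1/(1+e^{2\varepsilon})$. The expected error is $\Omega(n)$.

**One-round upper bound.** Let the earlier vertex of each pair release its weight with Laplace noise of scale $1/\varepsilon$, and minimize the noisy cost (compare [GRU12] and the one-round algorithm of [DHL+25]). The noise $X_\ell$ in the cost of a fixed labeling satisfies $\ln\mathbb Ee^{\pm\theta X_\ell}=O(n)$ at $\theta=\varepsilon/(2\Phi\sqrt n)$. Hence

$$\mathbb E\max_\ell|X_\ell|\le\frac{\ln(2k^n)+O(n)}\theta=O(n^{3/2}/\varepsilon).$$

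The error is at most twice this quantity.

## Appendix A: Related Work

**Local lower bounds.** The lower bounds for core decomposition in [DHL+25] hold either in the central model or for one round. Eden, Liu, Raskhodnikova and Smith [ELRS23] proved an interactive lower bound for triangle counting by reduction from private summation. Chen and Peng [CP26] study the power of interaction for subgraph counting. These two works concern numerical counts, whereas our bounds also apply when the protocol only has to output a solution.

**Central cut problems.** Dalirrooyfard, Mitrović and Nevmyvaka [DMN23] gave nearly tight bounds for private minimum $s$–$t$ cut and multiway cut. Releasing *all* cuts with purely additive error requires error about $n^{3/2}$ even centrally [EKKL20]. That bound does not apply to finding one optimal cut, as the exponential mechanism shows. With a $1+\gamma$ multiplicative loss, all cuts can be released centrally in polynomial time with nearly linear additive error [EKK+26]. Our classification concerns error with no multiplicative loss.

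**Techniques.** Lemma 4.3 is a high-moment analogue of the extraction argument in [MMP+10]. The one-sided comparison of transcript probabilities follows the pattern of the corruption method [Raz92]. What is new in Section 4 is the union bound over revelations, which lets the argument go through when both endpoints of every secret edge speak.
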